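# Coadjoint orbits of small dimension or small width for maximal unipotent subgroups of classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak n$ be the nilradical of a Borel subalgebra of a classical simple Lie algebra of rank $n$, over a field of characteristic zero or greater than $2n+1$. We parametrize by finitely many tori all coadjoint orbits on $\mathfrak n^*$ of dimension at most 12 in types $B$, $C$, $D$, and of dimension at most 22 in type $A$. We do the same, in every dimension, for the orbits whose corner blocks have rank at most 3. Consequently, in large characteristic and in every rank, Isaacs' conjecture holds for characters of degree $q^e$ with $e\le6$ in types $B$, $C$, $D$ and with $e\le11$ in type $A$. The previously known ranges were $e\le3$ and $e\le8$.

**Keywords:** coadjoint orbit, orbit method, finite unipotent group, Isaacs' conjecture.

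**AMS subject classification:** 17B08, 17B30, 20C15.

## 1. Introduction

Kirillov's orbit method translates the representation theory of a unipotent group $N$ into the geometry of its action on the dual $\mathfrak n^*$ of its Lie algebra. Over a finite field $\mathbb F_q$ of large characteristic, the orbits of dimension $2e$ correspond to the irreducible characters of degree $q^e$ [Ka].

For a maximal unipotent subgroup of a simple group, only partial classifications of the orbits exist. Goodwin, Mosch and Röhrle [GMR] treated the groups of rank at most 8 other than $E_8$. For classical groups of arbitrary rank, the orbits of the two largest dimensions are known; see [IV] and the references there. At the opposite end, Ignatev and Petukhov [IP] classified the orbits of dimension at most 6. Our aim is to extend their theorem.

Our first main result is a parametrization of all orbits of dimension **at most 22 in type $A_n$** and **at most 12 in types $B_n$, $C_n$, $D_n$**, for every $n$. We construct finitely many maps from tori $(\mathbb F^\times)^m$ to $\mathfrak n^*$ which together meet each of these orbits exactly once (Theorems 6.1 and 7.1). Theorem 5.1 does the same for the orbits of width at most 3, with no bound on the dimension. The families are produced by an explicit procedure, and we do not print them. Unlike those of [IP], they need not consist of all forms with a given support.

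Our second main result concerns the number of irreducible characters of degree $q^e$. Isaacs' conjecture and its analogues predict that it is a polynomial in $q-1$ with nonnegative integer coefficients. In arbitrary rank this was known for $e\le8$ in type $A$ [Ma], and for $e\le3$ in the other classical types in large characteristic [IP]. Both proofs use a computer. Theorem 8.1 proves it, in large characteristic and without a computer, for $e\le11$ and $e\le6$ respectively.

We remove the columns of $\mathfrak n$ one at a time, as Pak and Soffer do for pattern groups [PS]. Our elementary moves are basis-free forms of the reductions in [Ev], [GLMP] and [IP]. Normalizing parameters by a torus is also standard [GMR], [PS]. The arcs below are André's basic subsets [An], and the small algebras we carry along are related to Marberg's crossing algebras [Ma]. The new ingredient is a cost function which, independently of $n$, leaves only a few small algebras to examine.

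Sections 2 and 3 fix notation and describe the procedure. Section 4 gives a criterion for it to produce tori. Sections 5, 6 and 7 treat small width, type $A$, and the other types. Characters are counted in Section 8.

## 2. Notation and twisted orbits

Let $\mathfrak g$ be split of type $A_n$, $B_n$, $C_n$ or $D_n$ over a field $\mathbb F$ of characteristic zero or greater than $2n+1$. We use the matrix realization of [IP, Section 2], so $\mathfrak n$ consists of the strictly upper-triangular matrices in $\mathfrak g$. Put $N=\exp\mathfrak n$.

For a linear form $f$ on a Lie algebra put $\delta f(y,y')=f([y,y'])$. By the dimension of $N.f$ we mean the rank of $\delta f$. For a finite set of integers $I$, let $\mathfrak u_I$ be the algebra of strictly upper-triangular $I\times I$ matrices, with basis $e_{ab}$ and dual basis $e^*_{ab}$. Put $\mathfrak u_k=\mathfrak u_{\{1,\dots,k\}}$.

**Definition 2.1.** A *toric section* for a class of orbits is a finite list of morphisms $f_\nu\colon\mathbb G_m^{m_\nu}\to\mathfrak n^*$ over the prime field, together with integers $e_\nu$. We require that, for every field $\mathbb F$ of the given characteristic, $(\nu,t)\mapsto N.f_\nu(t)$ is a bijection from $\bigsqcup_\nu(\mathbb F^\times)^{m_\nu}$ onto this class, and that $\dim N.f_\nu(t)=2e_\nu$.

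**Definition 2.2.** Write $f\in\mathfrak n^*$ as $y\mapsto\operatorname{tr}(Yy)$ with $Y\in\mathfrak g$ strictly lower-triangular. For $k\le n$, let $r_k(f)$ be the rank of the block of $Y$ lying in the first $k$ columns and below the first $k$ rows. The *width* of $f$ is $\max_k r_k(f)$.

These ranks do not change if $Y$ is conjugated by an upper-triangular matrix or if such a matrix is added to $Y$. Hence they are constant on orbits.

A *twisted algebra* is a nilpotent Lie algebra $\mathfrak k$ with a 2-cocycle $\omega$. Its *orbits* are the coadjoint orbits of the central extension $\mathfrak k\oplus\mathbb F$ on the forms taking the value 1 at $(0,1)$. We identify these forms with $\mathfrak k^*$. The orbit of $f$ then has dimension $\operatorname{rk}(\omega+\delta f)$. All central extensions below are subquotients of $\mathfrak n\oplus\mathbb F$, so the exponential map is available.

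We need the usual little group lemma.

**Lemma 2.3.** *Let $\mathfrak a$ be an abelian ideal of $\mathfrak k$ with $\omega(\mathfrak a,\mathfrak a)=0$. Choose forms $\lambda\in\mathfrak k^*$ whose restrictions represent the orbits on $\mathfrak a^*$. Let $\mathfrak k_\lambda$ be the orthogonal of $\mathfrak a$ for $\omega+\delta\lambda$. Then the orbits of $(\mathfrak k,\omega)$ correspond bijectively to the orbits of the twisted algebras $(\mathfrak k_\lambda/\mathfrak a,\omega+\delta\lambda)$. A representative is obtained by extending a representative to $\mathfrak k$ and adding $\lambda$. The dimension increases by $2\operatorname{codim}\mathfrak k_\lambda$.*

*Proof.* The orbits lying over the orbit of $\lambda|_{\mathfrak a}$ correspond to the orbits of its stabilizer $\exp\mathfrak k_\lambda$ on $\lambda+\mathfrak a^\perp$. For $z\in\mathfrak a$, the element $\exp z$ translates this space by $\pm(\omega+\delta\lambda)(z,\cdot)$. These translations fill the annihilator of $\mathfrak k_\lambda$, so restriction to $\mathfrak k_\lambda$ gives the bijection. For $f\in\lambda+\mathfrak a^\perp$, the space $\mathfrak a$ is isotropic for $\omega+\delta f$, with orthogonal $\mathfrak k_\lambda$. This gives the dimension. $\square$

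Apply the lemma to $\mathfrak a=\mathbb Fz$ with $z$ central, and put $\varphi=\omega(\cdot,z)$. We obtain two *moves*.

- If $\varphi\ne0$, we call $z$ a *leg* and pass to $(\ker\varphi/\mathbb Fz,\omega)$. This accounts for 2 in the dimension.
- If $\varphi=0$, we call $z$ a *parameter*. We fix $z^*$ with $z^*(z)=1$, choose a *value* $t\in\mathbb F$, and pass to $(\mathfrak k/\mathbb Fz,\omega+t\,\delta z^*)$.

A parameter is *essential* if $z\in[\mathfrak k,\mathfrak k]$. For an inessential parameter we take $z^*$ vanishing on $[\mathfrak k,\mathfrak k]$, so the result does not depend on $t$.

## 3. Removing columns

**Definition 3.1.** A *state* at stage $k$ consists of a set $I\subset\{1,\dots,k\}$ of *strands*, a subalgebra $\mathfrak h\subset\mathfrak u_I$, and a cocycle $\omega$ on $\mathfrak h$. It stands for the algebra
$$\mathfrak u_k(I,\mathfrak h)=\{y\in\mathfrak u_k\mid y_{ab}=0\text{ for }a\in I,\ b\notin I;\quad y|_{I\times I}\in\mathfrak h\},$$
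twisted by the pullback of $\omega$. A state is *narrow* if $|I|\le3$, and *wide* otherwise.

We may conjugate a state by an invertible upper-triangular $I\times I$ matrix and change $\omega$ by a coboundary. Such a *normalization* gives a dimension-preserving bijection on orbits.

### 3.1. Initial states

In type $A_n$ we start at stage $n+1$ with $I=\varnothing$.

In the other types we apply Lemma 2.3 to the abelian ideal spanned by the root vectors for the roots $\varepsilon_a+\varepsilon_b$, including $2\varepsilon_a$. Its dual is the space of bilinear forms $Q$ on $\mathbb F^n$, symmetric in type $C$ and alternating in types $B$, $D$. The unitriangular group acts by congruence.

Each orbit contains a form with at most one nonzero entry in each row. Indeed, take the first nonzero entry $Q_{aa'}$ of the first nonzero row, clear rows and columns $a,a'$ with it, and repeat. This form is unique, by uniqueness in the Bruhat decomposition of matrices.

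Let $I$ be the set of nonzero rows of $Q$, and let $a\mapsto a'$ be the involution of $I$ defined by $Q_{aa'}\ne0$. Put
$$\mathfrak h_Q=\{y\in\mathfrak u_I\mid y^TQ+Qy=0\}.$$
The stabilizer of $Q$ in $\mathfrak u_n$ is $\mathfrak u_n(I,\mathfrak h_Q)$. So in types $C$, $D$ the initial states are $(I,\mathfrak h_Q,0)$ at stage $n$.

In type $B$ the short roots form a column $n+1$. The initial state is at stage $n+1$, with strands $I\cup\{n+1\}$ and algebra $\mathfrak h_Q\ltimes\mathbb F^I$. Up to a nonzero constant, its cocycle is $\omega((y,u),(y',u'))=Q(u,u')$.

### 3.2. One step

Given a state at stage $k$, put $J=I\cup\{k\}$ and regard $\mathfrak h$ as a subalgebra of $\mathfrak u_J$. First apply Lemma 2.3 to $\mathfrak a=\langle e_{xk}\mid x\notin J\rangle$. The algebra acts on $\mathfrak a$ through the block indexed by the complement of $J$, which is an arbitrary strictly upper-triangular matrix. So the orbits on $\mathfrak a^*$ are represented by $0$ and the forms $s\,e^*_{xk}$ with $s\ne0$.

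In the second case we say that the step has an *arc* from $x$, and let $j$ be the number of strands smaller than $x$. The stabilizer is given by $y_{xb}=0$ for $b\notin J$. The new cocycle is pulled back from
$$\tilde{\mathfrak h}=\mathfrak h\ltimes\mathfrak r,\qquad\mathfrak r=\langle e_{xb}\mid b\in J,\ x<b<k\rangle,$$
where brackets are taken modulo $e_{xk}$. It equals
$$\tilde\omega(y,y')=\omega(y,y')+s\sum_b(y_{xb}y'_{bk}-y'_{xb}y_{bk}).\tag{1}$$
If there is no arc, put $j=0$, $s=0$ and $\mathfrak r=0$.

Let $Z$ be the abelian ideal of elements of $\mathfrak h$ supported in column $k$. We remove it by moves. At each moment the current small algebra is $\mathfrak h'/Z'$, with $\mathfrak h'\subset\tilde{\mathfrak h}$ and $Z'\subset Z$. Take $z\in(\mathfrak h'\cap Z)\setminus Z'$ whose last nonzero entry is in the smallest possible row $a$, and make this entry 1. Then $z$ is central both in $\mathfrak h'/Z'$ and in the corresponding large algebra, so we can move at $z$. If $z$ is an essential parameter, we take $z^*=e^*_{ak}$.

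Since $[\tilde{\mathfrak h},\tilde{\mathfrak h}]\subset[\mathfrak h,\mathfrak h]+\mathfrak r$, we have the following restriction.

> $(*)$ An essential parameter can occur in row $a$ only if some vector of $[\mathfrak h,\mathfrak h]\cap Z$ has its last nonzero entry in row $a$.

When $\mathfrak h'\cap Z=Z'$, deleting row and column $k$ gives a state at stage $k-1$. Its strands are $J\setminus\{k\}$, together with $x$ if there was an arc. By Lemma 2.3, the orbits on $\mathfrak n^*$ correspond bijectively to the runs of this procedure down to stage 0.

**Lemma 3.2.** *In the run corresponding to $N.f$, the number of strands at stage $k\le n$ is $r_k(f)$.*

*Proof.* View the representative given by Lemma 2.3 as an upper-triangular array. Its only nonzero rows among the first $n$ belong to strands. The rightmost entry of such a row comes from its arc or from $Q$, and these entries lie in distinct columns. Normalizations preserve both properties. The rows $a\le k$ reaching beyond column $k$ are exactly the strands at stage $k$. $\square$

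### 3.3. The cost

Let $2\hat e$ be the dimension accounted for so far by Lemma 2.3. For a state with $r$ strands put
$$\kappa=\binom r2-\dim\mathfrak h,\qquad P=\hat e-\#\{(a,b)\mid a\in I,\ b\notin I,\ a<b\le k\}.$$
We call $P$ the *cost*. Clearly $P\le\hat e$, and $P=\kappa$ for an initial state.

**Lemma 3.3.** *Consider a step with $\ell$ legs from a state with $r$ strands, and let $\Delta P$ be the change of cost.*

a) *If $k\in I$, then $\Delta P=j+\ell$. If $k\notin I$, then $\Delta P=r+j$.*

b) *If there is an arc, then $\Delta P\ge\frac12\dim Z$. If moreover $\omega(Z,Z)=0$, then $\Delta P\ge\dim Z$.*

c) *Every state has $P\ge\kappa$. In type $A$ it has $P\ge\binom r2+\kappa$.*

*Proof.* a) An arc adds $\#\{b\notin J\mid x<b<k\}$ to $\hat e$ and creates the same number of pairs $(x,b)$. It destroys $j$ pairs $(a,x)$. Each leg adds 1 to $\hat e$. If $k\notin I$, then $Z=0$ and the $r$ pairs $(a,k)$ disappear.

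b) By (1), the pairing of $\mathfrak r$ with $Z$ has rank at least $\dim Z-j$. Parameters do not change it, because $[\mathfrak r,Z]=0$. At the end of the step, $\mathfrak h'\cap\mathfrak r$ is orthogonal to $\mathfrak h'\cap Z$. Both have codimension at most $\ell$, so $\dim Z-j\le2\ell$. If $\omega(Z,Z)=0$, then $Z\subset\mathfrak h'$ throughout, and $\dim Z-j\le\ell$.

c) If $k\in I$, the new algebra has dimension at least $\dim\tilde{\mathfrak h}-\ell-(r-1)$. Hence $\Delta\kappa\le j+\ell=\Delta P$. If $k\notin I$, then $\Delta\kappa=j$, so $P-\kappa$ grows by $r$. In type $A$, a state with $r$ strands is preceded by such steps from states with $0,1,\dots,r-1$ strands. $\square$

Within a step, we add $j$ (and $r$, if $k\notin I$) to $P$ at the start, and 1 at each leg. The inequality $P\le\hat e$ still holds. If there is an arc and $j=0$, the first vector of $Z$ is a leg by (1). Therefore:

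> $(**)$ In a step with an arc and with $Z\ne0$, the cost increases before any parameter is met.

## 4. Uniform cells

The *labels* of a partial run are the nonzero entries of $Q$, the coefficients $s$, and the nonzero values $t$. A *cell* is a family of partial runs with the same discrete choices, whose labels range over a torus. A cell is *uniform* if, over $\overline{\mathbb F}$, all its current twisted algebras arise from one *model* by diagonal conjugation and scaling of the cocycle. Models will be defined over the prime field.

A *grading* of the model is a collection of rational numbers $d_a$, $d_0$ with two properties. First, $\mathfrak h'$ and $Z'$ are graded for $\deg e_{ab}=d_a-d_b$. Second, the cocycle pairs only homogeneous vectors whose degrees sum to $d_0$. Gradings form a vector space.

The *weight* of an essential parameter in row $a$ is the linear form $d_a-d_k-d_0$ on this space. The parameter is *scalable* if its weight is nonzero.

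**Lemma 4.1.** a) *The initial states form uniform cells. Every solution of $d_a+d_{a'}=d_0$, with $d_{n+1}=0$ in type $B$, is a grading.*

b) *Arcs, legs and inessential parameters take uniform cells to uniform cells. They preserve gradings, with $d_x=d_k+d_0$ for an arc.*

c) *A scalable parameter splits a uniform cell into the uniform cells $t=0$ and $t\ne0$. The first keeps all gradings, and the second keeps those on which the weight vanishes.*

*Proof.* Diagonal matrices over $\overline{\mathbb F}$ make the entries $Q_{aa'}$ with $a\le a'$ equal to 1. Rescaling the index $x$ makes $s=1$. Legs and inessential parameters commute with diagonal conjugation. In c), an integral grading gives a one-parameter group which preserves the model and multiplies $t$ by a nontrivial character. So every $t\ne0$ can be moved to 1. The claims about gradings follow from the formulas for the cocycles. $\square$

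In particular, successive essential parameters with linearly independent weights are all scalable.

On a uniform cell we make all linear-algebraic choices by echelon forms. Their pivots are invariant under diagonal matrices, hence constant on the cell. So all data, including the representatives from Lemma 2.3, are regular functions of the labels.

**Lemma 4.2.** *If $P\ge E$ on a uniform cell, then the orbits of dimension at most $2E$ arising from it have a toric section.*

*Proof.* We have $\hat e\ge E$, and there are no such orbits unless $\hat e=E$. In that case they correspond to the solutions $f$ of $\omega+\delta f=0$ on the current large algebra. This linear system has the same echelon shape at all points of the cell. If it is solvable, split its solutions according to which free coordinates vanish. $\square$

Thus, to find a toric section for the orbits of dimension at most $2E$, it suffices to keep the cells uniform while $P<E$.

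## 5. Orbits of width at most 3

**Theorem 5.1.** *In every classical type, the orbits of width at most 3 have a toric section.*

We first list the states with three strands $1<2<3$. Put $\mathsf a=e_{12}$, $\mathsf b=e_{23}$, $\mathsf c=e_{13}$ and $\mathsf r=\mathsf a+\mathsf b$.

Every line in $\mathfrak u_3$ is conjugate to the span of one of these four vectors, and every two-dimensional subalgebra contains $\mathsf c$. So after normalization the algebra is one of
$$0,\quad\mathsf a,\quad\mathsf b,\quad\mathsf c,\quad\mathsf r,\quad\mathsf{ac},\quad\mathsf{bc},\quad\mathsf{rc},\quad\mathsf u=\mathfrak u_3,$$
where we name a subalgebra by its basis. On $\mathsf u$ a coboundary makes $\omega(\mathsf a,\mathsf b)=0$.

The cocycle is then determined by $\alpha=\omega(\mathsf a,\mathsf c)$ (or $\omega(\mathsf r,\mathsf c)$ for $\mathsf{rc}$) and $\beta=\omega(\mathsf b,\mathsf c)$. We record the nonzero ones as subscripts. This gives fifteen *types*. Nonzero $\alpha$ and $\beta$ can be scaled to 1. Hence a cell of constant type becomes uniform after a normalization, which depends regularly on the labels.

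**Proposition 5.2.** *A step from a uniform cell of narrow states leads, after normalization, to uniform cells. For $|J|=3$ the outcome is given by Table 1.*

In the table, $q$ denotes an inessential parameter, $v$ an essential parameter with nonzero value, and $\tau$ a leg. The last symbol is the new type. Without an arc two strands remain, and $\mathsf a$ then means $\mathfrak u_2$.

**Table 1.**

| Type | no arc, or $j=2$ | arc, $j=1$ | arc, $j=0$ |
|---|---|---|---|
| $0$ | $0$ | $\mathsf b$ | $\mathsf{ac}$ |
| $\mathsf a$ | $\mathsf a$ | $\mathsf{bc}$ | $\mathsf u$ |
| $\mathsf b$ | $q\cdot0$ | $\tau\cdot0$ | $\tau\cdot\mathsf a$ |
| $\mathsf c$ | $q\cdot0$ | $q\cdot\mathsf b$ | $\tau\cdot\mathsf c$ |
| $\mathsf r$ | $\mathsf a$ | $\mathsf{bc}_\beta$ | $\mathsf u_\beta$ |
| $\mathsf{ac}$ | $q\cdot\mathsf a$ | $q\cdot\mathsf{bc}$ | $\tau\cdot\mathsf{bc}$ |
| $\mathsf{ac}_\alpha$ | $\tau\cdot0$ | $\tau\cdot\mathsf b$ | $\tau\cdot\mathsf{rc}$ |
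| $\mathsf{bc}$ | $q^2\cdot0$ | $q\tau\cdot0$ | $\tau^2\cdot0$ |
| $\mathsf{bc}_\beta$ | $\tau\cdot0$ | $\tau\cdot\mathsf b$ | $\tau\cdot\mathsf{ac}_\alpha$ |
| $\mathsf{rc}$ | $q\cdot\mathsf a$ | $q\cdot\mathsf{bc}_\beta$ | $\tau\cdot\mathsf{bc}_\beta$ |
| $\mathsf{rc}_\alpha$ | $\tau\cdot0$ | $\tau\cdot\mathsf b$ | $\tau\cdot\mathsf{rc}_\alpha$ |
| $\mathsf u$ | $q\cdot\mathsf a+v\tau\cdot0$ | $\tau\cdot\mathsf c+v\tau\cdot\mathsf b$ | $\tau^2\cdot\mathsf b$ |
| $\mathsf u_\alpha$ | $q\tau\cdot0$ | $\tau^2\cdot0$ | $\tau^2\cdot\mathsf r$ |
| $\mathsf u_\beta$ | $\tau\cdot\mathsf a$ | $\tau\cdot\mathsf{bc}$ | $\tau\cdot\mathsf u_\alpha$ |
| $\mathsf u_{\alpha\beta}$ | $\tau\cdot\mathsf a$ | $\tau\cdot\mathsf{bc}_\beta$ | $\tau\cdot\mathsf u_{\alpha\beta}$ |

*Proof.* If $|J|\le2$ then $\mathfrak h$ is abelian, and if $|J|=4$ then $Z=0$. In both cases there are no essential parameters, and Lemma 4.1 applies.

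Let $|J|=3$. If there is an arc, $\mathfrak r$ contains $\xi_1=e_{x1}$ for $j=0$, and $\xi_2=e_{x2}$ for $j\le1$. Formula (1) adds the values $\tilde\omega(\xi_1,\mathsf c)=\tilde\omega(\xi_2,\mathsf b)=s$. We move at $\mathsf c$ and then at $\mathsf b$, whenever they lie in the current algebra. The forms $\varphi$ are
$$\varphi_{\mathsf c}=\alpha\mathsf a^*+\beta\mathsf b^*+s\xi_1^*,\qquad\varphi_{\mathsf b}=t\mathsf a^*+s\xi_2^*.$$
Absent terms are omitted, and $t$ occurs only in type $\mathsf u$, as the value at $\mathsf c$.

For $j=1$, the vectors $\xi_2,\mathsf a$ become the new $\mathsf b,\mathsf c$. For $j=0$, the vectors $\xi_1,\mathsf a,\xi_2$ become the new $\mathsf a,\mathsf b,\mathsf c$. Each entry is now obtained by taking kernels and restricting $\tilde\omega$.

For example, take $\mathfrak h=\mathfrak u_3$, $\beta\ne0$ and $j=0$. The only move is the leg $\mathsf c$. The new $\mathsf a,\mathsf b,\mathsf c$ lift to
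$$\xi_1-(s/\beta)\mathsf b,\qquad\mathsf a-(\alpha/\beta)\mathsf b,\qquad\xi_2,$$
so the new $(\alpha,\beta)$ is $(s^2/\beta,\,s\alpha/\beta)$. $\square$

*Proof of Theorem 5.1.* By Lemma 3.2, the orbits of width at most 3 correspond to the runs through narrow states. In type $B$ this includes the initial state, since the rank of $Q$ is even and at most 3. Apply Proposition 5.2 at each step. $\square$

## 6. Orbits of dimension at most 22 in type A

**Theorem 6.1.** *In type $A_n$, the orbits of dimension at most 22 have a toric section.*

*Proof.* We must keep the cells uniform while $P\le10$. Narrow states are covered by Proposition 5.2. Call a state *plain* if $\mathfrak h$ is spanned by matrix units and $\omega=0$. The initial state is plain.

**Step 1: leaving a plain state.** Every $d$ is a grading of a plain state, so all essential parameters of the next step are scalable. Let $t_a$ be their values. Put $t_x=s$, and $t_a=0$ in the remaining rows. The new cocycle is zero. The new algebra is obtained from $\tilde{\mathfrak h}$ by deleting column $k$ and imposing
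$$\sum_a t_ay_{ab}=0\quad\text{for each }b\text{ with }e_{bk}\in\mathfrak h.\tag{2}$$

The new state is plain if at most one $t_a$ is nonzero, or if there are no legs. In any case the new algebra is the direct sum of its columns. On three strands this excludes $\mathsf r$ and $\mathsf{rc}$. So the new state can be normalized to a plain one if it is narrow, or if it has four strands and zero last column.

By Lemma 3.3c), a state with at least five strands and $P\le10$ has five strands and $P=10$. A step which keeps this cost has no legs. Hence plainness can be lost, while $P\le10$, only in a step with an arc from a state with four strands $1<2<3<4=k$.

Call the resulting state $\sigma$. We may assume that its last column is nonzero, and that $t_a\ne0$ for some $a<x$. Then $j\in\{1,2\}$, and the last strand of $\sigma$ is 3. With $\kappa$ and $Z$ referring to the plain state, Lemma 3.3 gives
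$$P(\sigma)\ge6+\kappa+\dim Z\ge9.\tag{3}$$

**Step 2: the parameters following $\sigma$.** Every $d$ with $d_a=d_x$ whenever $t_a\ne0$ is a grading of $\sigma$. By $(*)$, essential parameters can occur only in the rows of the first two strands. Their weights $d_a-d_3-d_0$ are nonzero. They are independent except in the following two cases.

- Suppose $j=1$ and $t_1\ne0$. Since $e_{14}$ was essential, (2) holds for $b=2$ or $b=3$. A commutator in the algebra of $\sigma$ lies in $\langle e_{13},e_{x3}\rangle$, and its entries are a linear combination of the columns with index 2 of its two factors. Either equation therefore confines the derived algebra to a line. By $(*)$ there is at most one essential parameter.
- Suppose $j=2$ and $t_1t_2\ne0$. Then $e_{12}\notin\mathfrak h$, since otherwise $e_{24}$ would have been a leg. The algebra of $\sigma$ lies in its last column and is abelian, so there is no essential parameter.

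Thus all essential parameters of this step are scalable.

**Step 3: the states following $\sigma$.** If $k\notin I$, the cost becomes at least 13. If $k\in I$ and there is no arc, we reach a narrow state with $P\ge9$. Any later wide state then has $P\ge12$.

Suppose that $k\in I$ and there is an arc. The cost increases by at least the dimension of the last column of $\sigma$, which is positive. This suffices if $P(\sigma)\ge10$. If $P(\sigma)=9$, then $\kappa+\dim Z=3$ in (3), so the plain algebra contained $\mathfrak u_{\{1,2,3\}}$. The last column of $\sigma$ is then cut out of $\langle e_{13},e_{23},e_{x3}\rangle$ by at most one equation. So the cost again reaches 11. $\square$

## 7. Orbits of dimension at most 12 in types B, C, D

**Theorem 7.1.** *In types $B_n$, $C_n$, $D_n$, the orbits of dimension at most 12 have a toric section.*

The proof occupies this section. By Lemma 4.2 and Proposition 5.2, it suffices to follow wide states while $P\le5$. All essential parameters will be scalable, with two exceptions which we treat directly.

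A subalgebra of nilpotent matrices in $\mathfrak{so}_r$ or $\mathfrak{sp}_r$ has dimension at most the number of positive roots. So for $r=\operatorname{rk}Q$, the initial cost is at least $\lfloor r^2/4\rfloor$ in type $C$ and at least $r(r-2)/4$ in types $B$, $D$. Hence the only wide initial states to consider have $\operatorname{rk}Q=4$.

Every wide state has $P\ge2$, so a step from it with $k\notin I$ gives $P\ge6$. From now on we consider only steps with $k\in I$ from wide states. A step without an arc from four strands ends in a narrow state, so for such a step we need only check scalability.

### 7.1. Newly created wide states

Call a state *fresh* if it results from a step with an arc in which $|J|=4$ and column $k$ of $\mathfrak h$ is zero. Its algebra is $\mathfrak h_0\ltimes\mathfrak r$, where $\mathfrak h_0$ lives on three strands $1<2<3$, and its cocycle is pulled back from $\mathfrak h_0$. Every wide state that directly follows a narrow one is fresh. In 7.2 we will also meet fresh states with $j=0$ and $P=5$.

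Normalize $\mathfrak h_0$ as in Section 5. Then $(d_1,d_2,d_3,d_0)=(2,1,0,3)$ is a grading for any $d_x$. By $(*)$, essential parameters occur only in rows 1 and $x$. Their weights are independent, so they are scalable.

It remains to show that an arc in the next step gives $P\ge6$. A state with three strands has $P\ge1$, except for the initial state of type $B$ with $\operatorname{rk}Q=2$. Indeed, passing from two strands to three costs at least 2, and the first step from the exceptional state has $k\in I$ and a leg. So the fresh states under consideration have $P\ge4+j$. We may thus assume $j\le1$, and then $e_{x3}\in Z$.

If $P=5$, use $(**)$. If $P=4$, then $j=0$ and the preceding state had cost 1. Hence $\kappa\le1$ and $\dim Z\ge2$. Since $e_{x3}$ lies in the kernel of $\omega$, either $\dim Z=3$ or $Z$ is isotropic. In both cases Lemma 3.3b) gives $\Delta P\ge2$.

We turn to the initial states with $\operatorname{rk}Q=4$, and denote the nonzero rows of $Q$ by $1<2<3<4$.

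### 7.2. Type D

There are three models.

| Case | Pairs $\{a,a'\}$ | Basis of $\mathfrak h_Q$ | $Z$ | $P$ |
|---|---|---|---|---|
| (i) | $14,\ 23$ | $e_{12}-e_{34},\ e_{23},\ e_{13}+e_{24},\ e_{14}$ | $\langle e_{14}\rangle$ | 2 |
| (ii) | $13,\ 24$ | $e_{13},\ e_{14}+e_{23},\ e_{24}$ | $\langle e_{24}\rangle$ | 3 |
| (iii) | $12,\ 34$ | $e_{12},\ e_{34}$ | $\langle e_{34}\rangle$ | 4 |

In the first step the only possible essential parameter is $e_{14}$, in case (i). If this step has an arc from $x$, the new derived algebra lies in row $x$ plus, in case (i), $\mathbb Fe_{13}$. So the possible essential parameters in the first two steps are at positions $(1,4)$, $(1,3)$, $(x,3)$. Their weights are
$$w_0=d_1-d_4-d_0,\qquad w_1=d_1-d_3-d_0,\qquad w_2=d_4-d_3.$$

In cases (ii) and (iii) only $w_2$ occurs, and it is nonzero. In case (i) any two of the three weights are independent. If the value $t$ at $e_{14}$ is nonzero, the new cocycle has $\omega(e_{12},e_{13})=2t$, so $e_{13}$ is a leg. Hence all essential parameters in these two steps are scalable.

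Suppose the first step has an arc and ends with $P\le5$. There are two possibilities.

- In case (i) or (ii) with $j\le2$, the new $Z$ is $\langle e_{13},e_{23},e_{x3}\rangle$. In case (i) it is isotropic by (1), and $P\ge3$. In case (ii) we have $P\ge4$. By Lemma 3.3b), a second arc gives $P\ge6$.
- In case (i) with $j=3$, or case (iii) with $j=0$, we have $P=5$ and the new last column is zero. In (iii) this is because the leg $e_{34}$ removes $e_{x3}$. The next state is narrow, or has $P\ge6$, or is fresh with $j=0$ and $P=5$.

This completes type $D$.

### 7.3. Type B

In the first step $\omega$ is nondegenerate on $Z=\mathbb F^4$. So there are two legs and no parameters. Without an arc we reach one of the states (i)–(iii) with cost increased by 2, and 7.2 applies.

With an arc, pass to the orthogonal complement of $Z$ in $\tilde{\mathfrak h}$. This shows that the new algebra is $\mathfrak h_Q\ltimes\mathfrak r$. Its cocycle has $\mathfrak h_Q$ in its kernel, and on $\mathfrak r$ it is a nonzero multiple of the restriction of $Q^{-1}$. The cost has increased by $2+j$. Thus $P\le5$ leaves (i) and (ii) with $j=0$, and (i) with $j=1$.

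**Case $j=0$.** The second step begins with the leg $e_{x4}$. In (ii) this gives $P\ge6$. In (i) the only possible essential parameter is $e_{14}$, of weight $w_0\ne0$. Here $Z=\langle e_{x4},e_{14}\rangle$ is isotropic, so an arc gives $P\ge6$. Without an arc we reach $P=5$. The third step then begins with the leg $e_{x3}$, since $\omega(e_{x2},e_{x3})\ne0$.

**Case (i), $j=1$.** This is the first exception. We have $P=5$ and $\gamma=\omega(e_{x2},e_{x3})\ne0$. By $(**)$ we may assume that the next two steps have no arcs.

Both $e_{14}$ and $e_{x4}$ are parameters; let $t$ and $t'$ be their values. The new algebra is $\langle e_{12},e_{13},e_{23},e_{x2},e_{x3}\rangle$. On its abelian subalgebra $\langle e_{12},e_{x2}\rangle\oplus\langle e_{13},e_{x3}\rangle$, the two summands are isotropic and are paired by the matrix
$$\begin{pmatrix}2t&t'\\ t'&\gamma\end{pmatrix}.$$
If this matrix is invertible, every resulting orbit has dimension at least $10+4$. So we keep only the curve $t=t'^2/(2\gamma)$.

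This curve is invariant under the symmetries of the model, and $t'$ has weight $d_x-d_4-d_0=-d_4\ne0$. As in Lemma 4.1c), it splits into the uniform cells $t'=0$ and $t'\ne0$.

If $t'\ne0$, the third step begins with the leg $e_{13}$. If $t'=0$, it begins with the parameter $e_{13}$, of weight $w_1\ne0$, followed by the leg $e_{x3}$. In both cases $P$ reaches 6.

### 7.4. Type C

The algebra $\mathfrak h_Q\subset\mathfrak{so}_4$ is abelian of dimension at most 2, so $P\ge4$. It contains no matrix of rank one, so the first step has no moves. Suppose this step has an arc and ends with $P\le5$. Then $j\le1$, and the new algebra is isomorphic to $\mathfrak h_Q\ltimes\mathfrak r$.

In the second step an essential parameter can occur only in row $x$, with weight $d_4-d_3$. This weight vanishes only if $3'=3$ and $4'=4$. In that case $\mathfrak h_Q\subset\mathfrak{so}_2\oplus\mathfrak{so}_2$, so $\mathfrak h_Q=0$ and $P\ge6$. Thus the parameter is scalable.

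Now suppose the second step also has an arc. Since $e_{x3}\in Z$, by $(**)$ we need only consider $P=4$. This means $\dim\mathfrak h_Q=2$ and $j=0$. Then $\mathfrak h_Q$ is the nilradical of a Borel subalgebra of $\mathfrak{so}_4$. Its common kernel is an isotropic line, and its image is the orthogonal of that line. As $\mathfrak h_Q$ is upper-triangular, $1'=4$.

So $\mathfrak h_Q$ consists of the maps
$$e_1\mapsto0,\qquad e_b\mapsto-\frac{Q(e_b,u)}{Q_{14}}\,e_1\quad(b=2,3),\qquad e_4\mapsto u,$$
with $u\in\langle e_2,e_3\rangle$. After the first step the algebra is $\langle e_{x1},e_{x2},e_{x3},e_{12},e_{13}\rangle$, with $Z=\langle e_{x3},e_{13}\rangle$. If $2'=3$, then $Z$ is isotropic by (1), and the second arc gives $P\ge6$.

The case $2'=2$, $3'=3$ is the second exception. Here we keep the labels instead of passing to the model. By (1), the nonzero values of the cocycle on the basis are
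$$\omega(e_{xb},e_{1b})=c_b:=-sQ_{14}/Q_{bb},\qquad b=2,3.$$
Thus $e_{x3}$ is a leg. The cost stays below 6 only if the second arc, with coefficient $s'$, comes from some $x'<x$. In $\ker\varphi$, the vector $e_{x'x}$ lifts to $e_{x'x}+(s'/c_3)e_{13}$. Rename the strands $x',x,1,2$ as $1,2,3,4$. We obtain $\mathfrak u_4$, with $P=5$ and with nonzero values
$$\omega(e_{12},e_{13})=-s'^2/c_3,\qquad\omega(e_{24},e_{34})=c_2.$$

By $(**)$ we may assume that the third step has no arc. The vector $e_{14}$ is a parameter; let $t$ be its value. Then $e_{24}$ is a leg, and $e_{12}$ lifts to $e_{12}+(t/c_2)e_{34}$. We reach $\mathfrak u_3$ with $P=6$. The only possibly nonzero value of the cocycle on the basis is
$$\omega(e_{12},e_{13})=-\frac{s'^2}{c_3}-\frac{t^2}{c_2}=\frac{Q_{33}s'^2+Q_{22}t^2}{sQ_{14}}.$$

Since $e_{12}$ and $e_{13}$ commute, all resulting orbits have dimension at least 14 unless
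$$Q_{33}s'^2+Q_{22}t^2=0.$$
Solving for $Q_{33}$ shows that this locus is a torus with coordinates $Q_{14},Q_{22},s,s',t$. On it the state is always $(\mathfrak u_3,0)$. So it is a uniform cell, and Lemma 4.2 applies. Theorem 7.1 is proved. $\square$

## 8. Counting irreducible characters

Let $N(q)$ be the group $N$ over $\mathbb F_q$, and let $O_e(q)$ be the number of its irreducible characters of degree $q^e$. In type $A$, Higman [Hi] conjectured that $\sum_eO_e(q)$ is a polynomial in $q$. Lehrer [Le] conjectured the same for each $O_e(q)$. Isaacs [Is] added that the coefficients in $v=q-1$ should be nonnegative integers.

In type $A$, Isaacs' conjecture is known for rank at most 12 by Evseev [Ev], and for $e\le8$ by Marberg [Ma]. These two results hold for all $q$, whereas ours requires large characteristic. For the other classical types it is known, in large characteristic, for rank at most 8 [GMR], for the two largest degrees [IV], and for $e\le3$ [IP].

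**Theorem 8.1.** *Let $e\le11$ in type $A_n$, or $e\le6$ in type $B_n$, $C_n$ or $D_n$. For every prime $p>2n+1$ there is a polynomial in $v=q-1$ with nonnegative integer coefficients which equals $O_e(q)$ for all powers $q$ of $p$. The polynomial is the same for all sufficiently large $p$. For arbitrary $e$, the same holds for the number of characters of degree $q^e$ whose orbits have width at most 3.*

*Proof.* Since $p$ exceeds the Coxeter number, the orbits of dimension $2e$ over $\mathbb F_q$ correspond bijectively to the irreducible characters of degree $q^e$; see [Ka, Proposition 2] and [GMR, Section 1]. By Theorems 5.1, 6.1 and 7.1, the number in question is
$$\sum_{\nu\colon e_\nu=e}v^{m_\nu}.$$
For a fixed root system, the pairs $(m_\nu,e_\nu)$ result from finitely many operations of linear algebra on the models, over the prime field. For all but finitely many $p$, this computation is the reduction of the one over $\mathbb Q$. $\square$

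**Example 8.2.** In type $A_6$ all orbits have width at most 3. Counting the runs with Table 1, with a factor $v$ for each arc, gives
$$\sum_eO_e(q)=8v^7+84v^6+301v^5+490v^4+385v^3+140v^2+21v+1.$$
The value at $v=1$ is 1430, the known class number of the unitriangular group of size 7 over $\mathbb F_2$.
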